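\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Renormalizability of the translation-invariant Moyal $\phi^4_4$ model for every deformation matrix, with or without the $1/p^2$ term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the $\phi^{\star4}_4$ model with a term $a/|\Theta p|^2$, $a>0$, is renormalizable to all orders for every deformation matrix $\Theta\neq0$, degenerate or not, with three local counterterms. We then remove the extra term: once the one-loop non-planar tadpole is resummed, the unmodified model $a=0$ is also renormalizable to all orders. Both results hold with or without a mass.
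\end{abstract}

\section{Introduction and motivation}

Scalar field theory on the four-dimensional Moyal space suffers from UV/IR mixing \cite{MVS}. The non-planar tadpole is finite at generic momentum $p$, but it behaves like $|\Theta p|^{-2}$, where $\Theta$ is the deformation matrix. A long chain of such tadpoles inside a loop is therefore not integrable. The divergent graphs were classified by Chepelev and Roiban \cite{CR}.

Two changes of the propagator are known to cure this. Grosse and Wulkenhaar \cite{GW} added a harmonic potential. Gurau, Magnen, Rivasseau and Tanasa \cite{GMRT} kept translation invariance and added a term $a/(\theta^2p^2)$. Their renormalizability theorem concerns a matrix $\Theta$ made of two equal non-degenerate blocks, and it relies on the damping produced by $a>0$. Their model was studied further in \cite{BT,Bl1,MRT,Bl2}.

Two natural cases lie outside that theorem. The first is that of a degenerate $\Theta$, which is forced on us if time is to commute with space. The singularity then sits on a plane which extends to infinite momentum, and even a single tadpole is not locally integrable. For the harmonic model, Grosse and Vignes-Tourneret \cite{GV} found that this case needs an additional non-local counterterm.

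The second case is $a=0$. The added term has the form of a correction which the theory generates by itself, so one may hope to do without it. A resummation of the tadpole was suggested in \cite{MVS} and discussed in \cite{CR}. Griguolo and Pietroni \cite{GP1,GP2} gave it a precise form and computed the first corrections. They, and Sarkar \cite{Sa}, also treated the ultraviolet limit to all orders in the presence of an infrared cutoff. It was noted in \cite[footnote 1]{GW} that the resummation had not been proved consistent to all orders, and we know of no later proof.

This paper settles both cases. For $a>0$ and any $\Theta\ne0$ we remove the cutoff at every order, using only mass, wave function and coupling counterterms. For $a=0$ we do the same in the expansion of Griguolo and Pietroni. We show that its $n$-th term is $O(\lambda^{n/2})$ uniformly in the cutoff, up to a fixed power of $\lambda$ in the massless case. We also show that, to all orders, the result does not depend on how the tadpole is resummed.

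The proof is independent of \cite{GMRT}. We use the flow equations of Polchinski \cite{Po,KKS} in one-particle irreducible form \cite{BDM}, one graph at a time. For planar graphs we treat $p$ and $\Theta p$ as independent variables, as is done in the subtraction scheme of \cite{Bl2}. Divergent subgraphs with two broken faces and no momentum between them, and their absorption into the mass, were identified in \cite{CR}; a related non-local counterterm appears in \cite{BGI}. The main new step is Lemma \ref{high}. It shows that everything beyond the undamped planar theory gains four powers of the scale, by an argument which never differentiates the damped propagator.

Section \ref{s2} defines the model and ends with the main result, Theorem \ref{main}. Section \ref{s3} introduces the slices and gives the power counting of planar graphs. Section \ref{s4} treats all graphs and completes the proof. Two examples are discussed in Appendix \ref{app}.

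\section{Model and main result}\label{s2}

\subsection{The model}

Let $\Theta\neq0$ be a real antisymmetric $4\times4$ matrix, let $\mu\ge0$, and let $\rho\geq1$ be the ultraviolet cutoff. Write $\int_p=\int d^4p/(2\pi)^4$ and
\begin{equation}
C_0(p)=\frac{e^{-(p^2+\mu^2)/\rho^2}}{p^2+\mu^2},\qquad
w_\rho(p)=\frac{1-e^{-\rho^2|\Theta p|^2/4}}{|\Theta p|^2}\asymp\frac1{(|\Theta p|+\rho^{-1})^{2}} .
\end{equation}
The action is
\begin{equation}\label{action}
S[\phi]=\frac12\int_p\phi(-p)\big(C_0(p)^{-1}+a\,w_\rho(p)+\delta m^2+\delta Z\,p^2\big)\phi(p)
+\frac{\lambda+\delta\lambda}{4!}\int d^4x\,\phi^{\star4}.
\end{equation}
Let $W^{(N)}(k)$ be the connected $N$-point function given by the Feynman rules, without its global delta function. For $a>0$, the \emph{ordinary expansion} is the power series in $\lambda$ with $aw_\rho$ included in the propagator. In this expansion we also allow $w_\rho$ to be replaced by its limit $|\Theta p|^{-2}$, as in \cite{GMRT}.

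For a set $I$ of legs let $k_I=\sum_{i\in I}k_i$. Put $\ell(y)=\log(e+1/|y|)$ for $y\ne0$, and $\ell(0)=1$. For $\Lambda\ge1$ we denote by $\cQ_\Lambda$ any function of the form
\begin{equation}
\cQ_\Lambda(k)=K\Big[(2+|k|/\Lambda)\,\log(e\Lambda)\prod_I\ell(\Theta k_I)\Big]^J .
\end{equation}
We write $\cQ=\cQ_1$. This function is locally integrable and defines a tempered distribution on $\{\sum k_i=0\}$.

The constants $K,J$, and those implicit in $\lesssim$, may change from line to line. They may depend on $\Theta$, $\mu$, the graph, and the orders of differentiation and decay. They never depend on $\rho$, $\Lambda$ or the momenta.

\subsection{Feynman graphs: planarity and fluxes}

Our graphs are connected ribbon graphs with $n$ four-valent vertices and $N\ge2$ legs. A \emph{subgraph} is a nonempty set of lines together with their end vertices; the other half-lines at these vertices are its legs. A graph is 1PI if it has no bridge. This includes the bare vertex. A graph is \emph{planar} if it has genus zero. A planar graph is \emph{regular} if all its legs lie in one face, and \emph{irregular} otherwise. A \emph{cycle} is a simple closed path.

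For a momentum routing $p$, the vertices of $G$ contribute the factor $e^{i\varphi_G(p)}$, where
\[
\varphi_G(p)=\frac12\sum_{\rm vertices}\ \sum_{i<j}p_i\cdot\Theta p_j
\]
and $p_1,\dots,p_4$ are the incoming momenta in cyclic order. The next lemma is essentially due to Filk \cite{Filk}.

\begin{lemma}\label{top}
\begin{enumerate}
\item[(a)] Adding a momentum $z$ around an oriented cycle $c$ changes $\varphi_G$ by $z\cdot\Theta J_c$, where the flux $J_c$ is the total momentum entering $c$ from a given side. If $G$ is planar, then $J_c=k_I$, with $I$ the set of legs on that side.
\item[(b)] If $G$ is planar regular, $e^{i\varphi_G}$ is the Moyal phase of its cyclically ordered legs.
\item[(c)] If $G$ is planar, with legs $k,-k$ in one face and $k',-k'$ in another, then $\varphi_G=0$.
\item[(d)] If $G$ is planar and 1PI, every proper 1PI subgraph with two legs is regular.
\end{enumerate}
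\end{lemma}

\begin{proof}
(a) At a vertex of $c$, number the half-lines so that $c$ enters by the first and leaves by the $t$-th. The phase of this vertex changes by $z\cdot\Theta\big(\sum_{1<i<t}p_i+\frac12(p_1+p_t)\big)$. The terms $p_1+p_t$ cancel along $c$. If $G$ is drawn on the sphere, momentum conservation on one side of $c$ gives $J_c=k_I$.

Statement (b) is the theorem of \cite{Filk} on planar graphs.

(c) Join each pair of legs inside its face. This gives a planar graph without legs. By (a) its phase is constant, hence zero.

(d) Since $G$ has legs and no bridge, the two legs of the subgraph are halves of two lines leading to the rest of $G$, and this rest is connected. It therefore lies in a single face of the subgraph.
\end{proof}

\subsection{UV/IR mixing and resummation}

Let $\tau$ be the irregular two-leg graph with one vertex, usually called the non-planar tadpole. Its contribution to the self-energy is $\lambda T/6$, where
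\begin{equation}\label{T}
4\pi^2T(p)=4\pi^2\int_qC_0(q)e^{iq\cdot\Theta p}
=\frac14\int_{\rho^{-2}}^\infty\frac{d\alpha}{\alpha^2}\,e^{-\alpha\mu^2-|\Theta p|^2/4\alpha}.
\end{equation}
For $\mu=0$ this equals $w_\rho$. The singular part of the self-energy at one loop is thus $\beta\lambda w_\rho$, with $\beta=1/(24\pi^2)$.

Call an even measurable function $v=v_\rho(p)$ \emph{admissible} if, for $\Theta p\ne0$, it converges pointwise as $\rho\to\infty$ and satisfies
\begin{equation}\label{adm}
v\ge K^{-1}w_\rho\,\mathbf 1_{|\Theta p|\le1},\qquad
|v-w_\rho|\le K\frac{\ell(\Theta p)}{1+|\Theta p|^2}.
\end{equation}
Admissible functions form a convex set, and they obey $0\le v\lesssim|\Theta p|^{-2}$. The function $w_\rho$ is admissible. So is $4\pi^2T$: in \eqref{T}, restrict to $\alpha\le2$ for the first inequality, and use $1-e^{-\alpha\mu^2}\le\min(1,\alpha\mu^2)$ for the second.

Let $v,v'$ be admissible and $0<\eps\le1$. Replace $aw_\rho$ in \eqref{action} by $\eps v-\beta\lambda v'$. Put the first term in the propagator,
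\begin{equation}\label{C}
C=(C_0^{-1}+\eps v)^{-1},
\end{equation}
and treat the second as a two-leg vertex. The \emph{resummed expansion} is the series $W^{(N)}=\sum_n\lambda^nW^{(N)}_n(k;\eps)$ at fixed $\eps$.

Setting $v=v'=w_\rho$ and $\eps=a+\beta\lambda$ gives back the action \eqref{action}. For $a=0$, so does every choice $v=v'$ with $\eps=\beta\lambda$: we have only added and subtracted the same term, as in \cite{GP1}. The ordinary expansion has the same form, with $\eps=a$, $v'=0$, and $v=w_\rho$ or $v=|\Theta p|^{-2}$.

\subsection{The main result}

In the resummed expansion let $m=1$ if $\mu>0$, and $m=\eps^{1/4}$ if $\mu=0$. In both cases $m^{-2}\le\eps^{-1/2}$.

\begin{theorem}[Main result]\label{main}
Let $\Theta\ne0$ and $\mu\ge0$. There are formal power series $\delta Z,\delta\lambda,\delta m_0^2,\kappa$ in $\lambda$, without constant term and with coefficients depending only on $\rho$ and $\mu$, with the following properties. Define the mass counterterm, order by order, by
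\begin{equation}\label{mass}
\delta m^2=\delta m_0^2+\kappa\int_qW^{(2)}(q).
\end{equation}
\begin{enumerate}
\item[(i)] Let $a>0$. Every coefficient of the ordinary expansion of $W^{(N)}$ is bounded by $\cQ(k)$, with constants depending on $a$. It converges as $\rho\to\infty$, almost everywhere and as a tempered distribution.
\item[(ii)] Every coefficient of the resummed expansion converges in the same sense, and
\begin{equation}\label{mainbound}
|W^{(N)}_n(k;\eps)|\le\eps^{-n/2}m^{-3N}\cQ(k)
\end{equation}
uniformly in $0<\eps\le1$ and $\rho\ge1/m$.
\item[(iii)] Let $a=0$ and $\eps=\beta\lambda$. For any two admissible choices of $v=v'$, the partial sums $\sum_{j\le n}\lambda^jW^{(N)}_j$ differ by at most $\lambda^{(n+1)/2}m^{-3N}\cQ(k)$, uniformly in $\rho\geq 1/m$.
\end{enumerate}
\end{theorem}

For $a=0$, the $n$-th term of the resummed series is therefore $O(\lambda^{n/2})$ if $\mu>0$, and $O(\lambda^{n/2-3N/4})$ if $\mu=0$. Only finitely many terms exceed a given power of $\lambda$. By (iii), the series defines the renormalized Schwinger functions of the unmodified model up to $O(\lambda^\infty)$, independently of the resummation.

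We prove (i) and (ii) together. In case (i) we take $m=1$, and all powers of $\eps$ below are to be read as constants. In case (ii) the constants do not depend on $\eps$.

\section{Slices and power counting}\label{s3}

\subsection{The propagator}

We need three properties of the propagator \eqref{C}:
\begin{equation}\label{Cb}
C(p)\lesssim\frac1{p^2+m^2},\qquad C\,w_\rho\lesssim\frac1\eps,\qquad
0\le C_0(p)-C(p)\lesssim\frac{\Lambda^{-2}}{(1+\Lambda|\Theta p|)^{2}}\quad(|p|\ge\Lambda\ge1).
\end{equation}
The first follows from $C\le C_0$, except when $\mu=0$ and $|p|$ is less than a small multiple of $m$. In that region $\eps v\gtrsim\eps(m+\rho^{-1})^{-2}\gtrsim m^2$. For the second, use $C\le(\eps v)^{-1}$ if $|\Theta p|\le1$; otherwise both $C$ and $w_\rho$ are bounded. The third follows from $C_0-C\le C_0\min(1,\eps vC_0)$.

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\Lambda>0$ let
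\[
C^\Lambda(p)=\big(1-\chi(|p|/\Lambda)\big)C(p),\qquad C_0^\Lambda(p)=\big(1-\chi(|p|/\Lambda)\big)C_0(p).
\]
The slices are $\Lambda\partial_\Lambda C^\Lambda$ and $\Lambda\partial_\Lambda C_0^\Lambda$. They are supported in $\Lambda\le|p|\le2\Lambda$.

\subsection{Subtracted amplitudes and their flow}

We use two kinds of phases $\psi(p)$ on a 1PI graph $G$. One is the Moyal phase $\varphi_G$. The other is a \emph{twist} $\psi=\sum_lp_l\cdot\eta_l$, with a fixed vector $\eta_l\in\RR^4$ on each oriented line.

A subgraph $\gamma$ is \emph{flat} if adding momenta around its cycles does not change $\psi$. For a twist, this means that the holonomy $\eta(c)=\sum_{l\in c}\pm\eta_l$ vanishes on every cycle of $\gamma$. For the Moyal phase we consider only planar $\gamma$. Flatness then means $\Theta J_c=0$ on every cycle of $\gamma$, which is a condition on its leg momenta $p_\gamma$.

The subtracted amplitude of $G$ with propagator $D$ is
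\begin{equation}\label{amp}
\sum_{\cF}\int e^{i\psi(p)}\prod_{\gamma\in\cF}\mathbf 1[\gamma\text{ flat}]\,c_\gamma(p_\gamma)\prod_{l\notin\cF}D(p_l).
\end{equation}
Here $\cF$ runs over families of vertex-disjoint 1PI subgraphs with two or four legs, planar in the Moyal case. The empty family is allowed, and so is $G$ as a member. The integral is over the loop momenta which remain when the members of $\cF$ are contracted. By flatness, $\psi$ does not depend on the routing inside these members.

The $c_\gamma$ are the counterterms of the \emph{commutative} theory. Recursively, $c_G$ is the polynomial of degree at most $4-N$ such that \eqref{amp}, with $\psi=0$ and $D=C_0^1$, vanishes at $k=0$ together with its derivatives up to order $4-N$. By rotation invariance it is a constant if $N=4$, and an affine function of $k^2$ if $N=2$. It depends only on $G$, $\rho$ and $\mu$.

There is one exception. In the resummed expansion, the Moyal counterterm of $\tau$ is taken to be $-v'/4\pi^2$, with no indicator and no phase. Since $\tau$ has weight $\lambda/6$, this accounts for the vertex $-\beta\lambda v'$.

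We name three instances of \eqref{amp}:
\begin{itemize}
\item $A_G^\Lambda(k)$ has the Moyal phase and $D=C^\Lambda$. We write $A_G^0$ when $D=C$.
\item $P_G^\Lambda(k)$ has the Moyal phase and $D=C_0^\Lambda$ if $G$ is planar. It is zero otherwise.
\item $F_G^\Lambda(k;\eta)$ has the twist $\eta$ and $D=C_0^\Lambda$.
\end{itemize}
These are defined pointwise in $k$, also at exceptional momenta, except that for $N=2$ we consider $A_G$ and $P_G$ only at $\Theta k\neq0$. At finite $\rho$ the integrals converge absolutely, because the propagators are bounded by Gaussians and $v'\lesssim\rho^2+\ell(\Theta p)$. As $\Lambda\to\infty$, only the term $\cF=\{G\}$ survives. As $\Lambda\to0$, $A^\Lambda_G$ tends to $A^0_G$.

Deleting a line $l$ from $G$ leaves a chain of 1PI \emph{blocks} $G_1,\dots,G_r$, joined by bridges $l_1,\dots,l_{r-1}$ and closed up by $l_r=l$. Let $G_j$ have $n_j$ vertices and $N_j$ legs, two of which lie on the chain. Then
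\begin{equation}\label{count}
\sum_jn_j=n,\qquad\sum_j(N_j-2)=N.
\end{equation}
In particular some block has $N_j\ge4$. If $l$ carries the momentum $q$, then $l_j$ carries $q_j=q+k_{I_j}$, where $I_j$ is the set of legs of $G$ attached to $G_1,\dots,G_j$. Every partial sum of the leg momenta of a block has the form $\pm k_I$ or $\pm(q+k_I)$.

A family $\cF$ which avoids $l$ is the same thing as a choice of a family in each block. Differentiating \eqref{amp} therefore gives
\begin{equation}\label{flow}
\Lambda\partial_\Lambda A_G^\Lambda=\sum_l\int_q\ \prod_{j=1}^rd_j(q_j)\,A^\Lambda_{G_j},\qquad
d_j=C^\Lambda\ \ (j<r),\quad d_r=\Lambda\partial_\Lambda C^\Lambda .
\end{equation}
Two-leg blocks are evaluated at $q_j$, so the restriction $\Theta q_j\ne0$ removes only a null set. Let $d_j^0$ be defined like $d_j$, with $C_0$ in place of $C$. The same equation holds with $d^0_j$ for $P_G$ when $G$ is planar. It holds also for $F_G$, with the additional factor $\prod_je^{iq_j\cdot\eta_{l_j}}$.

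\subsection{Power counting for twisted amplitudes}

Let $h=\max_c|\eta(c)|$, the maximum being over the cycles of $G$. Denote by $\cP$ any function of the form
\[
\cP=K\Big[(2+|k|/\Lambda)\log(e\Lambda)\prod_c\ell(\eta(c))\Big]^J,
\]
with $K,J$ independent of $\eta$.

\begin{lemma}\label{twist}
Suppose that $\eta$ vanishes on a spanning tree of the 1PI graph $G$, and that every proper 1PI two-leg subgraph is flat. For $\Lambda\ge1$, every multi-index $\alpha$ and every $s\ge0$,
\begin{align}
|\partial_k^\alpha F_G^\Lambda|&\le\Lambda^{4-N-|\alpha|}(1+\Lambda h)^{-s}\,\cP&&\text{if $N\ge4$ or $h=0$},\label{F1}\\
|F_G^\Lambda|&\le(h+\rho^{-1})^{-2}(1+\Lambda h)^{-s}\,\cP&&\text{if $N=2$ and $h\ne0$}.\label{F2}
\end{align}
The quantities $\partial^\alpha_kF^\Lambda_G$ in \eqref{F1} and $F^\Lambda_G$ in \eqref{F2} converge pointwise as $\rho\to\infty$.
\end{lemma}

\begin{proof}
We use induction on the number of lines. For the bare vertex $F=1$. The first step is the estimate
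\begin{equation}\label{dF}
|\partial_k^\alpha\Lambda\partial_\Lambda F_G^\Lambda|\le\Lambda^{4-N-|\alpha|}(1+\Lambda h)^{-s}(1+\Lambda/\rho)^{-s}\,\cP .
\end{equation}

Suppose two twists have the same holonomies and each vanishes on a spanning tree. Their phases then differ by $k\cdot x$, with $|x|\lesssim h$. A derivative of $e^{ik\cdot x}$ costs $h\le\Lambda^{-1}(1+\Lambda h)$, which is harmless since $s$ is arbitrary. In the term $l$ of the flow equation we may thus assume that $\eta$ vanishes on a spanning tree of $G\setminus l$. This term is then
\[
\int_qe^{iq\cdot\eta_l}\prod_jd_j^0(q_j)\,F^\Lambda_{G_j}.
\]
The blocks satisfy the hypotheses of the lemma, and those with two legs are flat. Hence \eqref{F1} applies to every block, with its own maximal holonomy $h_j$. Also $|\partial^\alpha d_j^0|\lesssim\Lambda^{-2-|\alpha|}$. For $j=r$ the ultraviolet cutoff supplies a further factor $(1+\Lambda/\rho)^{-s}$.

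By \eqref{count}, the integrand is of order $\prod_j\Lambda^{2-N_j}=\Lambda^{-N}$, and each derivative in $q$ or $k$ gains $\Lambda^{-1}$. The domain has volume $O(\Lambda^4)$. Integration by parts in $q$ yields $(1+\Lambda|\eta_l|)^{-s}$, and the blocks yield $\prod_j(1+\Lambda h_j)^{-s}$. Since $h\lesssim|\eta_l|+\sum_jh_j$, we obtain \eqref{dF}.

We now integrate in $\Lambda$. If $h\neq0$ or $N+|\alpha|>4$, then $\partial^\alpha_kF_G^\Lambda$ vanishes at $\Lambda=\infty$, and we integrate \eqref{dF} from there. For $N+|\alpha|>4$ this gives \eqref{F1} directly. For $N=4$, $\alpha=0$ and $h\ne0$, the integral is cut off at the scale $1/h$. This produces powers of $\ell(h)$, which are allowed in $\cP$. For $N=2$ and $h\ne0$, the bound \eqref{F2} follows from
\[
\int_1^\infty\frac{t\,\log^J(et)\,dt}{(1+t(h+\rho^{-1}))^{4}}\lesssim\frac{\ell(h)^J}{(h+\rho^{-1})^2}.
\]

There remains the case $h=0$, that is $\eta=0$, with $N+|\alpha|\le4$. Here $\partial^\alpha_kF^1_G(0)=0$ by the choice of $c_G$. Integrating \eqref{dF} from $1$ to $\Lambda$ at $k=0$ gives \eqref{F1} at $k=0$. Taylor's formula extends it to all $k$, since the derivatives of order $5-N$ have already been bounded.

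Each of these integrals has an integrable majorant independent of $\rho$. Its integrand converges by the induction hypothesis. Dominated convergence gives the last assertion.
\end{proof}

\subsection{Planar graphs}

Let $G$ be planar and 1PI, and let $p^0$ be the routing of the external momenta along a spanning tree. By Lemma \ref{top}(a),
\[
\varphi_G(p)=\varphi_G(p^0)+\sum_lp_l\cdot\eta_l ,
\]
where $\eta$ vanishes on the tree and has holonomies $\eta(c)=\Theta J_c=\pm\Theta k_I$. By Lemma \ref{top}(d), the hypothesis of Lemma \ref{twist} holds, and $\tau$ is not a proper subgraph of $G$. Hence $P^\Lambda_G=e^{i\varphi_G(p^0)}F^\Lambda_G(k;\eta)$, apart from the term $-v'/4\pi^2$ when $G=\tau$.

For $\Lambda\ge1$ we conclude that $P_G^\Lambda$ converges as $\rho\to\infty$ and obeys
\begin{align}
|P^\Lambda_G|&\le\Lambda^{4-N}(1+\Lambda h)^{-2}\cQ_\Lambda&&\text{if $N\ge4$ or $G$ is regular},\label{P1}\\
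|P^\Lambda_G|&\le w_\rho(k)\,(1+\Lambda|\Theta k|)^{-2}\cQ_\Lambda&&\text{if $N=2$ and $G$ is irregular},\label{P2}
\end{align}
where $h=\max_c|\Theta J_c|$. For $G=\tau$ in the resummed expansion, \eqref{P2} is replaced by
\begin{equation}\label{P3}
|P^\Lambda_\tau|\le\Lambda^2(1+\Lambda|\Theta k|)^{-2}\cQ_\Lambda .
\end{equation}
For $\Lambda|\Theta k|\ge1$, this follows from \eqref{F2} and $v'\lesssim|\Theta k|^{-2}$. For $\Lambda|\Theta k|\le1$, write
\[
P^\Lambda_\tau=\Big(T-\frac{v'}{4\pi^2}\Big)-\int_q\chi(|q|/\Lambda)\,C_0(q)\,e^{iq\cdot\Theta k}.
\]
The first term is $O(\ell(\Theta k))$ by \eqref{adm}, and the second is $O(\Lambda^2)$.

\section{Renormalization}\label{s4}

The following volume estimate is the only place where the gain from $\Theta\neq0$ is converted into powers of the scale. A single non-commuting plane is enough for it.

\begin{lemma}\label{vol}
Let $L(q)=\prod_{i=1}^t\ell(\Theta(q+u_i))^J$. There is $J'$ such that, uniformly in $u_0,\dots,u_t\in\RR^4$,
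\begin{align}
\int_{|q|\le2\Lambda}L(q)\,d^4q&\lesssim\Lambda^4\ell(\Lambda)^{J'}&&(\Lambda>0),\label{V1}\\
\int_{|q|\le2\Lambda}\frac{L(q)\,d^4q}{(1+\Lambda|\Theta(q+u_0)|)^2}&\lesssim\log^{J'}(e\Lambda)&&(\Lambda\ge1).\label{V2}
\end{align}
\end{lemma}

\begin{proof}
There is a plane such that $|\Theta q|\gtrsim|x|$, where $x$ is the orthogonal projection of $q$ on it. The other two components of $q$ contribute $O(\Lambda^2)$. Let $x_i$ be the projection of $-u_i$.

The integral of $\ell(x-x_i)^{tJ}$ over any disc of radius $R$ is $O(R^2\ell(R)^{tJ})$. H\"older's inequality gives \eqref{V1}. It also shows that the discs of radius $1/\Lambda$ around $x_1,\dots,x_t$ contribute $O(\Lambda^{-2}\log^{tJ}(e\Lambda))$ to the $x$-integral in \eqref{V2}. Outside these discs $L\lesssim\log^{tJ}(e\Lambda)$, and
\[
\int_{|x|\le2\Lambda}(1+\Lambda|x-x_0|)^{-2}d^2x\lesssim\Lambda^{-2}\log(e\Lambda).\qedhere
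\]
\end{proof}

To keep track of $\eps$, give each block the weight
\[
e_j=\eps^{-(n_j-1)/2}\quad\text{if }N_j\ge4,\qquad e_j=\eps^{-n_j/2}\quad\text{if }N_j=2 .
\]
Every chain in \eqref{flow} has a block with $N_j\ge4$, so
\begin{equation}\label{weights}
\prod_je_j\le\eps^{-(n-1)/2}.
\end{equation}

\subsection{High scales}

\begin{lemma}\label{high}
For every 1PI graph $G$ and $\Lambda\ge1$, the difference $E^\Lambda_G=A_G^\Lambda-P_G^\Lambda$ converges pointwise as $\rho\to\infty$, and
\begin{equation}\label{E}
|E_G^\Lambda|\le\eps^{-(n-1)/2}\Lambda^{-N}\cQ_\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of lines. For the bare vertex $E=0$.

Fix $l$ in \eqref{flow}. Call a block \emph{good} if it is planar and its two chain legs lie in the same face. The graph $G$ is planar if and only if all the blocks are good. Indeed, good blocks can be drawn with that face outside and then joined in a ring. Conversely, in a planar drawing of $G$, the rest of the chain lies in a single face of any given block.

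Let $X_j=d_jA^\Lambda_{G_j}$. Let $Y_j=d_j^0P^\Lambda_{G_j}$ if $G_j$ is good, and $Y_j=0$ otherwise. Whether or not $G$ is planar, we then have
\begin{equation}\label{flowE}
\Lambda\partial_\Lambda E^\Lambda_G=\sum_l\int_q\Big(\prod_jX_j-\prod_jY_j\Big).
\end{equation}
Write $\cQ^j$ for $\cQ_\Lambda$ evaluated at the leg momenta of $G_j$, and put
\[
\Delta(q)=\Lambda^{-4}+\sum_I(1+\Lambda|\Theta(q+k_I)|)^{-2}.
\]
We claim that
\begin{equation}\label{XY}
|Y_j|\le\Lambda^{2-N_j}\cQ^j,\qquad|X_j-Y_j|\le e_j\,\Lambda^{2-N_j}\Delta(q)\,\cQ^j .
\end{equation}
The first bound is \eqref{P1}. For the second, write
\[
X_j-Y_j=d_jE^\Lambda_{G_j}+\big(d_jP^\Lambda_{G_j}-Y_j\big).
\]
By induction, the first term obeys \eqref{XY}, through the summand $\Lambda^{-4}$ of $\Delta$. The second term vanishes if $G_j$ is not planar. If $G_j$ is planar there are three cases.

\emph{The block is good.} The term is $(d_j-d_j^0)P^\Lambda_{G_j}$. We apply \eqref{P1} and the last inequality of \eqref{Cb}.

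\emph{The block is not good and $N_j\ge4$.} Some cycle of $G_j$ separates the faces of the two chain legs. Its flux is $\pm(q+k_I)$ for some $I$. Thus \eqref{P1} provides the factor $(1+\Lambda|\Theta(q+k_I)|)^{-2}$.

\emph{The block is not good and $N_j=2$.} By \eqref{P2} and $Cw_\rho\lesssim\eps^{-1}$, the term is at most $\eps^{-1}(1+\Lambda|\Theta q_j|)^{-2}\cQ^j$. This suffices in the ordinary expansion. In the resummed expansion it suffices when $n_j\ge2$, since then $\eps^{-1}\le e_j$. If $n_j=1$, the block is $\tau$ and we use \eqref{P3}, which costs no power of $\eps$.

This proves \eqref{XY}. Now telescope the difference of products in \eqref{flowE}. The function $\Delta$ is bounded, and $|q|\le2\Lambda$ on the support of the integrand. By \eqref{count} and \eqref{weights}, the integrand is at most
\[
\eps^{-(n-1)/2}\Lambda^{-N}\cQ_\Lambda(k)\ \Delta(q)\prod_I\ell(\Theta(q+k_I))^J .
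\]
Lemma \ref{vol} gives $|\Lambda\partial_\Lambda E^\Lambda_G|\le\eps^{-(n-1)/2}\Lambda^{-N}\cQ_\Lambda$.

The terms $\cF=\{G\}$ in $A_G$ and $P_G$ coincide, so $E_G^\Lambda$ vanishes at $\Lambda=\infty$. Since $N\geq2$, integrating from infinity proves \eqref{E}. The majorants do not depend on $\rho$, so convergence follows by induction and dominated convergence.
\end{proof}

\subsection{Low scales}

For $0\le\Lambda\le1$ put $M=\Lambda+m$, and write $\cR=\ell(m)^J\cQ$. Let $B_G=P^1_G$ if $G$ is a planar irregular two-leg graph, and $B_G=0$ otherwise.

\begin{lemma}\label{low}
For every 1PI graph $G$ and $0\le\Lambda\le1$, the amplitude $A^\Lambda_G$ converges pointwise as $\rho\to\infty$, and
\begin{equation}\label{A}
|A_G^\Lambda-B_G|\le\eps^{-(n-1)/2}M^{-\max(N-4,0)}\,\cR .
\end{equation}
\end{lemma}

\begin{proof}
At $\Lambda=1$ this follows from Lemma \ref{high} and \eqref{P1}. For smaller $\Lambda$ we again use induction on the number of lines, the bare vertex being trivial.

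The factors in \eqref{flow} satisfy $|d_j|\lesssim C$ and $|d_j|\lesssim M^{-2}$. We claim that \eqref{A} for the block $G_j$ implies
\begin{equation}\label{block}
|d_jA^\Lambda_{G_j}|\le e_j\,M^{2-N_j}\,\cR^j ,
\end{equation}
where $\cR^j$ is $\cR$ evaluated at the leg momenta of $G_j$. This is immediate if $N_j\ge4$. Let $N_j=2$. The part $A^\Lambda_{G_j}-B_{G_j}$ is handled by $M^{-2}\le\eps^{-1/2}$. The part $B_{G_j}$ is handled by \eqref{P2} and $Cw_\rho\lesssim\eps^{-1}$, as in Lemma \ref{high}, except for $\tau$ in the resummed expansion. In that case \eqref{P3} gives $|B_\tau|\le\cQ$, and we use $M^{-2}\le\eps^{-1/2}$ again.

Inserting \eqref{block} in \eqref{flow}, and using \eqref{count}, \eqref{weights} and \eqref{V1}, we get
\[
|\Lambda\partial_\Lambda A^\Lambda_G|\le\eps^{-(n-1)/2}\,\Lambda^4M^{-N}\ell(\Lambda)^J\,\cR .
\]
The bound \eqref{A} now follows from
\[
\int_\Lambda^1\frac{t^3\,\ell(t)^J}{(t+m)^N}\,dt\lesssim M^{-\max(N-4,0)}\,\ell(m)^{J+1}.
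\]
Convergence follows as before by dominated convergence.
\end{proof}

\subsection{The counterterms}\label{ct}

We must check that the subtractions in \eqref{amp} come from the action \eqref{action}. Consider all connected graphs, with their usual weights, with $A^0$ for each 1PI block, and with $C$ on bridges and legs. Regroup the terms according to the graph obtained by contracting the members of $\cF$. As always in Bogoliubov's procedure, this gives a Feynman expansion with extra vertices. There is one such vertex for each planar 1PI graph $\gamma$ with two or four legs. It equals $\mathbf 1[\gamma\text{ flat}]\,c_\gamma e^{i\varphi_\gamma}$, multiplied by the weight of $\gamma$.

In the resummed expansion, $\tau$ gives the vertex $-\beta\lambda v'$. The other graphs $\gamma$ are of three kinds.

\emph{Regular graphs.} These are always flat. By Lemma \ref{top}(b), their vertices add up to the terms $\delta m_0^2+\delta Z\,p^2$ and $\delta\lambda\,\phi^{\star4}$. This defines $\delta m_0^2$, $\delta Z$ and $\delta\lambda$.

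\emph{Graphs with an odd number of legs in some face.} Let $u$ be the total momentum of these legs. The boundary of the face is a union of cycles whose fluxes add up to $\pm u$. Hence flatness implies $\Theta u=0$.

Take any Feynman graph which contains this vertex. All its vertices have even degree, so its lines and legs can be oriented with as many arrows entering as leaving each vertex. Let each arrow carry the same momentum $z$, with $\Theta z\neq0$. Then $u$ is an odd multiple of $z$. So $\Theta u$ is a nonzero linear function of the loop and external momenta, and the Feynman graph vanishes for almost every $k$.

\emph{Graphs with two legs in each of two faces.} Flatness means $\Theta u=0$, where $u$ is the momentum passing from one pair of legs to the other. Split the vertex into two bivalent vertices, joined by an auxiliary line which carries $u$. If this line is not a bridge, $u$ is a loop momentum. If it is a bridge with external legs on both sides, $u$ is a proper partial sum $k_I$. In both cases the Feynman graph vanishes for almost every $k$.

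In the remaining case one side has no external leg. Then $u=0$, and the phase of the vertex is $1$ by Lemma \ref{top}(c). The side without legs is an arbitrary connected two-point graph, closed on one pair of legs. Summing over it gives the constant $\int_qW^{(2)}(q)$, which is finite at finite $\rho$. The other pair of legs therefore acts as a mass insertion $\kappa\int_qW^{(2)}(q)$. Here $\kappa$ is the sum of the constants $c_\gamma$ of this kind, with their combinatorial weights.

Thus, for almost every $k$, the sum of the subtracted graphs is the expansion of $W^{(N)}$ with the mass counterterm \eqref{mass}. The series $\delta Z,\delta\lambda,\delta m_0^2,\kappa$ are built from the $c_\gamma$ alone, so their coefficients depend only on $\rho$ and $\mu$.

\subsection{Proof of Theorem \ref{main}}

A connected graph is a tree of 1PI blocks, with $\sum_j(N_j-2)=N-2$. Root it at a leg, and attach to each block the propagator which leads towards the root. The bound \eqref{block} holds at $\Lambda=0$, with $d_j=C$ and $M=m$. The other $N-1$ external propagators are each $O(m^{-2})$. For almost every $k$, the graph is therefore bounded by
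\[
\eps^{-n/2}\,m^{2-N}\,m^{-2(N-1)}\,\ell(m)^J\cQ\ \le\ \eps^{-n/2}m^{-3N}\cQ .
\]
By Lemma \ref{low} it converges almost everywhere, hence also as a tempered distribution. There are finitely many graphs at each order. This proves (i) and (ii).

For (iii), write $W_j(v,v')$ for the coefficients of $W^{(N)}$. Let $v_0,v_1$ be admissible, and put $b=v_1-v_0$ and $v_t=v_0+tb$. Let $D_1$ and $D_2$ be the derivatives in the direction $b$ with respect to $v$ and to $v'$.

In the Feynman rules of Section \ref{ct}, $v$ enters only through the propagator and $v'$ only through its own vertex. Since $D_1C=-\eps\,CbC$, the derivative $D_1$ inserts $-\eps b$ on a line in all possible ways. The derivative $D_2$ inserts $\beta\lambda b$ in the same places. Hence $D_1W_j=-(\eps/\beta)D_2W_{j+1}$, and $D_2W_0=0$. For $\eps=\beta\lambda$ the sum telescopes:
\[
\frac d{dt}\sum_{j\le n}\lambda^jW_j(v_t,v_t)=-\lambda^{n+1}D_2W_{n+1}(v_t,v_t).
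\]
The function $s\mapsto W_{n+1}(v_t,v_s)$ is a polynomial of degree at most $n+1$. It obeys \eqref{mainbound} uniformly for $s,t\in[0,1]$, because the conditions \eqref{adm} are convex. Its derivative in $s$ obeys the same bound, with another constant. Integrating over $t$ proves (iii). \qed

\section{Conclusions and perspectives}

The translation-invariant model is renormalizable for every $\Theta\neq0$ and every $\mu\geq0$. The $1/p^2$ term needs no counterterm of its own. After a one-loop resummation it need not be put into the action at all. The counterterms $\delta Z$ and $\delta\lambda$ are those of the planar regular graphs of the commutative theory, whatever the values of $a$ and $\Theta$. The table shows the role of each class of 1PI graphs, once its subgraphs have been subtracted.

\begin{center}
\begin{tabular}{|l|p{5cm}|p{5cm}|}\hline
& two legs & four legs\\ \hline
planar regular & $\delta m_0^2$ and $\delta Z$ & $\delta\lambda$\\ \hline
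planar irregular & $|\Theta p|^{-2}$ times logarithms, damped by the propagator & integrable logarithms; $\kappa$ at zero flux\\ \hline
non-planar & convergent & convergent\\ \hline
\end{tabular}
\end{center}

Our results are perturbative, and we do not control the growth of the constants with the order. For $a=0$ we obtain an asymptotic series whose terms are themselves functions of $\lambda$. The computations of \cite{GP1} suggest that these terms can be expanded in powers of $\lambda^{1/2}$ and $\log\lambda$; we have not proved this. The bounds are not uniform as $\Theta\to0$, a limit studied in \cite{MRT}. Gauge theories remain open, since a resummation of the two-point function alone does not respect gauge invariance.

\appendix
\section{Examples of graphs}\label{app}

These two examples concern points where our description is more detailed than that of \cite{GMRT}.

\subsection{A two-point graph}

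Take the planar regular sunset graph and delete its middle line. The remaining bubble has two legs in each of its two faces. Inside the sunset no momentum passes between the two pairs, so the phase does not regulate this bubble. It diverges logarithmically and contributes to $\kappa$ at order $\lambda^2$.

Now insert $\tau$ on the middle line. The new graph has genus one, but it contains the same divergent bubble, which is subtracted by the second term of \eqref{mass}. This is the mechanism found in \cite{CR}. It explains why $\delta m^2$, unlike $\delta Z$ and $\delta\lambda$, involves $a$, $\Theta$ and graphs of every genus.

\subsection{A planar irregular four-point graph}

Consider the same bubble with a momentum $u=k_1+k_2$ between the two pairs of legs. Let $\mu>0$, $|u|\le1$ and $\Theta u\neq0$. Up to a phase, its amplitude is $\int_qC(q)C(q+u)e^{iq\cdot\Theta u}$. By \eqref{Cb} and \eqref{V2}, replacing $C$ by $C_0$ changes it by a bounded amount. With $C_0$, the limit $\rho\to\infty$ is
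\[
\frac1{16\pi^2}\int_0^1dx\int_0^\infty\frac{d\alpha}\alpha\,
e^{-\alpha(\mu^2+x(1-x)u^2)-|\Theta u|^2/4\alpha}
=\frac1{8\pi^2}\log\frac1{|\Theta u|}+O(1).
\]
The amplitude is therefore unbounded, even when none of the four legs has a small momentum. This is the origin of the factors $\ell(\Theta k_I)$ in our estimates.

\end{document}
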